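\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CG}{\mathcal G}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\CU}{\mathcal U}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\lu}{\langle}
\newcommand{\ru}{\rangle}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

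\begin{document}

\title[A short proof of the quasi-periodic Bethe--Sommerfeld theorem]
{A short proof of the Bethe--Sommerfeld property for the absolutely continuous spectrum of quasi-periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\Delta+V$ act in $L^2(\R^d)$, $d\ge2$, where $V$ is a quasi-periodic trigonometric polynomial. Karpeshina, Parnovski and Shterenberg proved that, for almost all frequencies, the absolutely continuous spectrum of $H$ contains a half-line. We give a short proof of this theorem. It uses a single induction, on the measure of one set of bad momenta. The isoenergetic surface is constructed in one step, and double resonances are removed for all energies at once by counting dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $l>d$. For $\om=(\om_1,\dots,\om_l)\in\Omega:=[-1/2,1/2]^{dl}$, with $\om_j\in\R^d$, and $n\in\Z^l$, write $n\om:=\sum_j n_j\om_j$ and $|n|:=\max_j|n_j|$. The subject of this paper is the operator
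\[
H=-\Delta+V,\qquad V(x)=\sum_{|n|\le Q}V_ne^{i\lu n\om,x\ru},\qquad V_{-n}=\overline{V_n},
\]
in $L^2(\R^d)$. We give a new proof of the main theorem of Karpeshina, Parnovski and Shterenberg \cite{KPS}.

\begin{thm}\label{main}
Let the coefficients $\{V_n\}_{|n|\le Q}$ be given. There is a set $\Omega_*\subset\Omega$ of full measure such that, for each $\om\in\Omega_*$, the absolutely continuous spectrum of $H$ contains $[\la_*,\infty)$ for some $\la_*=\la_*(\om,\{V_n\})$.
\end{thm}

For $d=1$ the spectrum is absolutely continuous at high energies, but it is typically a Cantor set \cite{E}. For periodic potentials and $d\ge2$, the finiteness of the number of gaps is the classical Bethe--Sommerfeld conjecture; see \cite{Par}. The first result for quasi-periodic Schr\"odinger operators was obtained for $d=2$ and a special set of four frequencies in \cite{KS}. We know of no proof of the general case other than that of \cite{KPS}. That proof runs two inductions. One builds nested systems of usual and enlarged resonant cubes, and the other follows an eigenvalue through perturbation series on shrinking patches of the sphere. Neither structure appears here.

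Our argument has three parts. Fix an energy $\la$, and let $T(\xi)$ be the matrix of $H-\la$ on the plane waves with momenta $\xi+n\om$, $n\in\Z^l$.

\emph{Bad momenta are rare.} We do not estimate Green's functions of boxes. We only ask for one vector $g$, supported in $|n|\le N$ and not too large, such that $T(\xi)g$ is within $1/10$ of $\delta_0$ in $\ell^1$. Such a $g$ is called a parametrix. It exists outside an explicit semi-algebraic set $\CB_N$ of momenta, and the only induction in the paper shows that $\CB_N$ has very small measure. There are no boundary conditions to respect and no decay rates to follow.

\emph{The isoenergetic surface.} The condition on $g$ is convex, so parametrices can be glued by partitions of unity. One Neumann series then gives a strictly convex $C^3$ surface. A point $k$ of this surface carries a generalized eigenfunction unless, at some scale $N$, both $k$ and a distant shift $k+n\om$ lie in $\CB_N$.

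\emph{Double resonances.} If a convex cap with normal $\nu$ lies in a thin set, then the complement of that set has a local highest point in the direction $\nu$ just under the cap. For a semi-algebraic set there are finitely many such points. So if a cap and its shift by $n\om$ both lie in $\CB_N$, then $n\om$ is close to a finite set. As $\la$ varies, this finite set sweeps out a curve, and a curve in $\R^d$ can be avoided because $d\ge2$.

Several ideas are taken from earlier work. The scheme of the induction (an annulus free of resonances, two previous scales, and Cartan's estimate) is Bourgain's \cite{B07}; see also \cite{BGS,JLS}, and \cite{Shi} for operators in $\R^d$ at small coupling. Lemma \ref{elim} is a form of the elimination lemma of \cite{BG,B07}. We prove it directly, by a selection and Jacobian argument similar to the one in \cite{KR}. The strong Diophantine condition, and the use of clusters and monotonicity at the first scales (Lemmas \ref{SDC}, \ref{first} and \ref{levelzero}), are adapted from \cite{KPS}; cluster arguments of this kind also appear in \cite{B98,Par}. The principle that gaps do not open when level sets meet their shifts transversally is due to Chulaevsky and Sinai \cite{ChS}, and was implemented for lattice operators in \cite{GSV}. Smooth extension across resonant parameters is familiar from KAM theory \cite{Po}, and the last step is a form of Aubry duality. As far as we know, the parametrix form of the induction and the argument with highest points are new.

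The paper is organized as follows. Section \ref{s2} defines the bad sets, and Section \ref{s3} chooses $\Omega_*$. The measure of the bad sets is estimated in Section \ref{s4} for the first two scales and in Section \ref{s5} for all others. Section \ref{s6} constructs the isoenergetic surface, Section \ref{s7} treats double resonances, and Section \ref{s8} completes the proof. The only results that we quote are the classical facts (A1)--(A4) on semi-algebraic sets and analytic functions, stated in the Appendix.

\section{Notation and conventions}\label{s2}

After adding a constant to $V$, we may assume that $V_0=0$. Put $v:=1+\sum|V_n|$ and $\La_N:=\{n\in\Z^l:|n|\le N\}$. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_p$ for the norm of $\ell^p(\Z^l)$, and $\delta_n$ for the standard basis vectors.

The constants $C,c>0$ may depend on $d,l,Q$ and $\{V_n\}$. The letter $\kappa$ denotes an exponent depending \emph{only on $d$ and $l$}. All three may change from line to line. Once $\om$ is fixed, ``large'' means larger than a threshold depending only on $\om$ and these data. A function of a large parameter $X$ is \emph{negligible} if it is $O(X^{-p})$ for every $p$. An example is
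\[
\eta=\eta(X):=\exp(-\log^2X).
\]

For $\xi\in\R^d$ and $\la\in\R$, define $T(\xi)=T(\om,\la,\xi)$ by
\[
(T(\xi)u)(n):=(\|\xi+n\om\|^2-\la)u(n)+(Vu)(n),\qquad (Vu)(n):=\sum_mV_{n-m}u(m).
\]
For complex $\xi$, the square of the norm in this formula means the sum of the squares of the coordinates. The Hermitian matrix obtained by restricting $T(\xi)$, $\xi\in\R^d$, to $\La_N$ is denoted by $T_N(\xi)$.

\begin{defn}
An \emph{$N$-parametrix at $\xi$} is a vector $g$ supported in $\La_N$ such that
\[
\|g\|_1\le e^N,\qquad \|\delta_0-T(\xi)g\|_1\le 1/10 .
\]
\end{defn}

If $g$ is an $N$-parametrix at $\xi+n\om$, then the shifted vector $g(\cdot-n)$ satisfies the same bounds with $\delta_n$ in place of $\delta_0$ and with the operator $T(\xi)$. To work with polynomial inequalities, we pass to least squares:
\begin{gather*}
F_N(\xi):=\min\bigl\{e^{-N}\|g\|_2^2+N^{2l}\|\delta_0-T(\xi)g\|_2^2:\ \operatorname{supp}g\subset\La_N\bigr\},\\
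\CS:=\{\xi:|\|\xi\|^2-\la|\le10v\},\qquad \CB_N=\CB_N(\om,\la):=\{\xi\in\CS:F_N(\xi)\ge1\}.
\end{gather*}

\begin{lem}\label{basic}
For $N\ge2$, the set $\{(\om,\la,\xi):\xi\in\CB_N\}$ is closed and semi-algebraic of degree at most $N^\kappa$. For large $N$ the following statements hold.
\begin{enumerate}
\item[(a)] If $\xi\notin\CB_N$, there is an $N$-parametrix at $\xi$.
\item[(b)] If $g$ is an $N$-parametrix at $\xi$ and $\|\xi\|\le e^{N/2}$, then $\|\delta_0-Tg\|_1\le1/5$ after any complex perturbation of $\la$ and $\xi$ of size at most $e^{-2N}$.
\item[(c)] If $u(0)=1$, $\|u\|_\infty\le2$ and $\|T(\xi)u\|_\infty\le e^{-2N}$, then $\xi\in\CB_N$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix of the normal equations for $F_N$ is positive definite, has size $|\La_N|$, and has polynomial entries of degree at most four. By Cramer's rule, $F_N$ is a quotient of polynomials of degree $O(N^l)$ with a positive denominator. This gives the first claim.

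For (a), take $g=\delta_0/(\|\xi\|^2-\la)$ if $\xi\notin\CS$. Otherwise take the minimizer and apply the Cauchy--Schwarz inequality. In (b), the diagonal entries of $T$ on $\La_N$ change by at most $Ce^{-3N/2}$. In (c), a parametrix $g$ would give $1=\lu u,\delta_0-Tg\ru+\lu Tu,g\ru$, and the right-hand side has modulus at most $1/5+e^{-N}$.
\end{proof}

We shall use two elementary facts. First, if a set in $\R^d$ has measure at most $\eta^d$, then each of its points is within $C\eta$ of its boundary. Second, if a Hermitian $m\times m$ matrix depends on a parameter $t$ in an interval and has derivative $\ge1$, then each ordered eigenvalue grows with speed at least $1$. Hence
\begin{equation}\label{mono}
\meas\{t:\text{the matrix has an eigenvalue in }[-\ep,\ep]\}\le2m\ep .
\end{equation}

\section{Conditions on the frequencies}\label{s3}

In this section we impose three conditions on $\om$, in Lemmas \ref{SDC}, \ref{annulus} and \ref{peaks}. Each holds almost everywhere, and $\Omega_*$ is the set where all three hold. No frequencies are removed later.

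\subsection{A Diophantine condition}

\begin{lem}\label{SDC}
Put $\tau:=d(dl+3)$. For almost every $\om$ and all large integers $D$, the following holds. If $r\le d$ and $m_1,\dots,m_r\in\La_D$ are linearly independent, then
\[
\|b_1m_1\om+\dots+b_rm_r\om\|\ge D^{-\tau}\|b\|\qquad\text{for all }b\in\R^r.
\]
\end{lem}

\begin{proof}
Adding coordinate vectors, we may assume that $r=d$. The integer matrix $(m_1,\dots,m_d)$ has a $d\times d$ minor of modulus at least $1$, say in the first $d$ rows. Fix $\om_{d+1},\dots,\om_l$. Then
\[
|\det(m_1\om,\dots,m_d\om)|\ge|\det(\om_1+y_1,\dots,\om_d+y_d)|
\]
with some fixed vectors $y_j$. The right-hand side is the product of the distances from each column to the span of the preceding ones. So it is less than $\ep^d$ only on a set of measure at most $C\ep$. Take $\ep=D^{-dl-2}$, sum over the $O(D^{dl})$ choices of the $m_i$, and apply the Borel--Cantelli lemma. The smallest singular value of $(m_1\om,\dots,m_d\om)$ is then at least $\ep^d(CD)^{1-d}\ge D^{-\tau}$.
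\end{proof}

\subsection{Avoiding a small semi-algebraic set}

The other two conditions are derived from the following lemma.

\begin{lem}\label{elim}
Let $Y\subset\Omega\times\{y\in\R^d:\|y\|\le B\}$ be semi-algebraic, of degree at most $B$ and measure at most $\delta^{d+1}$, where $0<\delta\le1$. Then, for $1\le M\le M'$,
\[
\meas\{\om:(\om,n\om)\in Y\text{ for some $n$ with }M\le|n|\le M'\}\le B^\kappa\bigl(M^{-1}+(M')^l\delta\bigr).
\]
\end{lem}

\begin{proof}
We may replace $Y$ by its closure and, by symmetry, consider only $n$ with $|n_1|=|n|$. For $h\in\R^d$, let $\om\oplus h$ be obtained from $\om$ by adding $h$ to $\om_1$. Then $n(\om\oplus h/n_1)=n\om+h$.

Let $\Omega_n:=\{\om:(\om,n\om)\in Y\}$. By (A3), the points of the sets $\Omega_n$ that are within $\delta$ of the respective boundaries have total measure at most $B^\kappa(M')^l\delta$. For any other $\om\in\Omega_n$, the pair $(a,y)=(1/n_1,n\om)$ satisfies
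\begin{equation}\label{disc}
|a|\le1/M,\qquad (\om\oplus ah,\,y+h)\in Y\quad\text{for all }\|h\|\le\delta .
\end{equation}
It remains to bound the measure of the set $W$ of all $\om$ for which some pair $(a,y)\in\R\times\R^d$ satisfies \eqref{disc}.

For $\om\in W$ these pairs form a compact set. Let $(a(\om),y(\om))$ be its lexicographically least element. By (A1), this map has degree at most $B^\kappa$ and is $C^1$ on an open subset of $W$ of full measure. Since $|a|\le1/M$ and $\|y\|\le B$, applying (A2) on lines parallel to the axes gives
\[
\int_W\bigl(\|\nabla a\|+M^{-1}\|\nabla y\|\bigr)\,d\om\le B^\kappa/M .
\]
Thus the integrand is less than a small constant $c(d,l)$ on an open set $W'\subset W$ with $\meas(W\setminus W')\le B^\kappa/M$. The map
\[
(\om,h)\mapsto(\om\oplus a(\om)h,\ y(\om)+h)
\]
sends $W\times\{\|h\|<\delta\}$ into $Y$. For $\om\in W'$, its Jacobian is
\[
\det(1+h\otimes\nabla_{\om_1}a-a\nabla_{\om_1}y)\ge1/2 .
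\]
By (A2), $\delta^d\meas W'\le B^\kappa\meas Y$, so $\meas W'\le B^\kappa\delta$.
\end{proof}

In the rest of this section $X$ is a large integer, $\eta=\eta(X)$, and $U:=\{y\in\R^d:\|y\|\le X^4\}$.

\subsection{Annuli without bad points}

\begin{lem}\label{annulus}
There are integers $2\le a_1<\dots<a_{d+2}$, depending only on $d$ and $l$, such that the following holds for almost every $\om$ and all large $X$. Suppose that
\[
2\le N\le X,\qquad\la\le X^5,\qquad\meas\CB_N(\om,\la)\le\eta^d,\qquad\|\xi\|\le X^3.
\]
Then there is $R\in\{X^{a_1},\dots,X^{a_{d+2}}\}$ such that $\xi+n\om\notin\CB_N$ whenever $R\le|n|\le R^{3l}$.
\end{lem}

\begin{proof}
Put $s:=d+2$. Let $Z$ be the set of $(\om,y_1,\dots,y_s)$ for which there exist $N\in[2,X]$, $\la$ and $\xi$ with $\xi+y_i\in\partial\CB_N(\om,\la)$ for all $i$. It has degree at most $X^\kappa$, and
\[
\dim Z\le dl+(1+d)+s(d-1)<dl+sd .
\]
By (A3), the set $Y_s$ of points of $\Omega\times U^s$ within $\eta^{1/2}$ of $Z$ has negligible measure. If the conclusion of the lemma fails, there are $n^{(1)},\dots,n^{(s)}$ with
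\begin{equation}\label{ranges}
X^{a_i}\le|n^{(i)}|\le X^{3la_i}
\end{equation}
and $\xi+n^{(i)}\om\in\CB_N$. These points are within $C\eta$ of $\partial\CB_N$, and $n^{(i)}\om\in U$. Therefore $(\om,n^{(1)}\om,\dots,n^{(s)}\om)\in Y_s$. We exclude this one variable at a time.

Define $Y_i\subset\Omega\times U^i$ for $i=s-1,\dots,0$ as follows. If $\meas Y_i\le\ep_i$, with $\ep_i>0$ negligible, let $Y_{i-1}$ consist of the points over which the fibre of $Y_i$ contains a ball of radius $\ep_i^{1/(2d)}$. Then $\meas Y_{i-1}\le C\ep_i^{1/2}$. Every other fibre of $Y_i$ lies within $\ep_i^{1/(2d)}$ of its boundary, so by (A3) its measure is uniformly negligible. All the $Y_i$ have degree at most $X^\kappa$.

If the conclusion fails and $\om\notin Y_0$, then for some $i$ we have
\begin{equation}\label{step}
(\om,n^{(1)}\om,\dots,n^{(i-1)}\om)\notin Y_{i-1},\qquad(\om,n^{(1)}\om,\dots,n^{(i-1)}\om,y)\in Y_i
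\end{equation}
with $y=n^{(i)}\om$. Let $Y_i'$ be the set of $(\om,y)$ that satisfy \eqref{step} for some $n^{(1)},\dots,n^{(i-1)}$ as in \eqref{ranges}. Its measure is negligible. Its degree is at most $X^b$, where $b$ depends only on $d,l,a_1,\dots,a_{i-1}$. We choose $a_i$ so large that, by Lemma \ref{elim}, the set of $\om$ with $(\om,n^{(i)}\om)\in Y_i'$ for some $n^{(i)}$ as in \eqref{ranges} has measure at most $X^{-2}$ for large $X$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Peaks}

Consider the closed set
\[
\CG_X=\CG_X(\om,\la):=\{\xi\in\R^d:\dist(\xi,\CB_X)\ge\eta\}.
\]
Given a unit vector $\nu$, order the points $\xi\in\R^d$ lexicographically by $(\lu\nu,\xi\ru,\xi_1,\dots,\xi_d)$, and call the greater of two points the higher one.

\begin{defn}
A point $p\in\CG_X$ is a \emph{$\nu$-peak} if it is the highest point of $\CG_X$ in some neighbourhood of $p$.
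\end{defn}

\begin{lem}\label{peaks}
There is $A_0=A_0(d,l)$ such that the following holds for every integer $A\ge A_0$, almost every $\om$ and all large $X$. There is a set $\CN_X$ of unit vectors, of surface measure at most $X^{-3d}$, such that
\[
\|n\om-(p'-p)\|>\eta^{1/3}
\]
whenever $\nu\notin\CN_X$, $\la\in\R$, the points $p,p'$ are $\nu$-peaks of $\CG_X(\om,\la)$, $X^A\le|n|\le X^{A^2}$ and $n\om\in U$.
\end{lem}

\begin{proof}
Each peak is the highest point of $\CG_X$ in some ball with rational centre and radius. So for fixed $(\om,\la,\nu)$ the peaks form a countable semi-algebraic set, which must be finite. Hence, for fixed $\nu$, the set of all $(\om,p'-p)$, with $\la$ arbitrary, has dimension at most $dl+1<dl+d$. Its degree is at most $X^\kappa$. By (A3), the points of $\Omega\times U$ within $\eta^{1/3}$ of it form a set of measure at most $X^\kappa\eta^{1/3}$.

By Lemma \ref{elim}, for each $\nu$ the required inequality fails on a set of $\om$ of measure at most $X^{\kappa-A}$ plus a negligible term. This is at most $X^{-3d-2}$, uniformly in $\nu$, if $A_0$ and $X$ are large. Let $\CN_X$ be the set of $\nu$ for which it fails at the given $\om$. By Fubini's theorem and Chebyshev's inequality, $\CN_X$ has measure greater than $X^{-3d}$ only on a set of $\om$ of measure $O(X^{-2})$. Now apply the Borel--Cantelli lemma.
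\end{proof}

\section{Steps zero and one}\label{s4}

From now on $\om\in\Omega_*$ is fixed, $\rho$ is large, and $\la\in I:=[\rho^2-1,\rho^2+1]$. Lemma \ref{annulus} produces annuli whose radii exceed $\rho$, so the scales below $\rho$ need another argument. At these scales we compare $\CB_N$ with the spectrum of $T_N$ and use monotonicity.

\begin{lem}\label{first}
There is $\sigma=\sigma(d,l)\in(0,1/4)$ with the following property. If $N$ is large, $N\le\rho^{1/2}$ and $\xi\in\CB_N$, then $T_N(\xi)$ has an eigenvalue of modulus at most $\exp(-N^\sigma)$.
\end{lem}

\begin{proof}
Put $D:=\lfloor N^{2\sigma}\rfloor$. Call $n$ resonant if $\xi+n\om\in\CS$; in particular, $0$ is resonant. Let $\CC$ be the set of endpoints of chains $0=n^{(0)},n^{(1)},\dots,n^{(K)}$ of resonant sites with steps $|n^{(i)}-n^{(i-1)}|\le D$. We first show that $\CC\subset\La_{N/2}$ if $\sigma$ is small.

Take such a chain. Put $\xi^{(i)}:=\xi+n^{(i)}\om$, let $W_i\subset\R^l$ be the span of $n^{(0)},\dots,n^{(i)}$, and let $p_i$ be the length of the projection of $\xi^{(i)}$ onto $W_i\om$. If $W_i=W_{i'}$, the components of $\xi^{(i)}$ and $\xi^{(i')}$ orthogonal to $W_i\om$ coincide, so $|p_i^2-p_{i'}^2|\le20v$.

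Now let $W_i\ne W_{i-1}$ and $r:=\dim W_i\le d$. The steps $m_1,\dots,m_r$ at which the dimension has grown form a basis of $W_i$, and $m_r=n^{(i)}-n^{(i-1)}$. Both $\xi^{(i)}$ and $\xi^{(i)}-m_r\om$ lie in $\CS$, so $|\lu\xi^{(i)},m_r\om\ru|\le CD^2$. For $t<r$ we have $|\lu\xi^{(i)},m_t\om\ru|\le CD(p_{i-1}+D)$. Lemma \ref{SDC} therefore gives
\[
p_i\le CD^{\tau+1}(p_{i-1}+D).
\]
Since $p_0=0$, it follows that $p_i\le D^\kappa$ as long as $\dim W_i\le d$.

If $\dim W_i=d$, then $W_i\om=\R^d$ and $p_i\ge\rho/2$, which is impossible for small $\sigma$. So $\dim W_K<d$. The projection of $\xi$ onto $W_K\om$ has squared length at most $p_K^2+20v$, whence $\|n^{(K)}\om\|\le D^\kappa$. Expanding $n^{(K)}$ in the basis $\{m_t\}$ and using Lemma \ref{SDC} again, we get $|n^{(K)}|\le D^\kappa\le N/2$ for small $\sigma$.

Suppose now that $T_N(\xi)$ has no eigenvalue of modulus at most $\exp(-N^\sigma)$. Let $u:=T_N(\xi)^{-1}\delta_0$, extended by zero, so that $\|u\|_2\le\exp(N^\sigma)$. A site with $0<\dist(n,\CC)\le D$ lies in $\La_N\setminus\{0\}$ and is not resonant. At such a site the equation gives
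\[
|u(n)|\le\tfrac1{10}\max_{|m-n|\le Q}|u(m)| .
\]
By iteration, $|u(n)|\le e^{-cD}$ whenever $|\dist(n,\CC)-D/2|\le Q$. Let $\chi$ be the indicator of $\{n:\dist(n,\CC)\le D/2\}$, and put $g:=\chi u$. Then $Tg-\delta_0=(V\chi-\chi V)u$ involves only these small values of $u$. Hence $F_N(\xi)<1$, a contradiction.
\end{proof}

Now fix an integer $A=A(d,l)$ and define the scales by
\begin{equation}\label{scales}
A>\max\{A_0,\ 3la_{d+2},\ 2/\sigma,\ 40(l+\tau)\},\qquad N_0:=\lfloor\rho^{1/(2A)}\rfloor,\qquad N_{j+1}:=N_j^A .
\end{equation}
Thus $N_1^2\le\rho\le2N_1^2$. All the scales are large when $\rho$ is, and for each $j$ the number $\rho$ is bounded by a fixed power of $N_j$.

\begin{thm}\label{LDT}
For all $\la\in I$ and $j\ge0$ we have $\meas\CB_{N_j}\le\exp(-N_j^{2/A})$.
\end{thm}

\begin{proof}[Proof for $j=0,1$]
Let $N=N_j\le\rho^{1/2}$, and let $\theta$ be a unit vector. For $\rho/2\le t\le2\rho$, the derivative of $T_N(t\theta)$ in $t$ is diagonal, with entries $2t+2\lu\theta,n\om\ru\ge1$. Lemma \ref{first} and \eqref{mono}, in polar coordinates, give $\meas\CB_N\le C\rho^{d-1}N^l\exp(-N^\sigma)$. This suffices because $\sigma>2/A$.
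\end{proof}

\section{Induction}\label{s5}

In this section we finish the proof of Theorem \ref{LDT}. Let $j\ge1$, and assume the estimate at the scales $K:=N_{j-1}$ and $X:=N_j=K^A$. Thus
\[
\meas\CB_X\le e^{-K^2},\qquad\meas\CB_K\le\eta(X)^d,
\]
and we have to show that $\meas\CB_{X^A}\le e^{-X^2}$. Locally in $\xi$, we reduce the search for a parametrix to the inversion of a matrix that is small compared with the surrounding annulus. Matrix norms in this section are operator norms on $\ell^1$.

\subsection{A reference point}
Put $r:=e^{-3K}$, and cover $\CS$ by at most $C(\rho/r)^d$ balls of radius $r$ that lie in $\{\|\xi\|\le2\rho\}$. Fix one of them. Since $|\La_{X^A}|\meas\CB_X=o(r^d)$, this ball contains a point $\xi^*$ such that $\xi^*+n\om\notin\CB_X$ for all $|n|\le X^A$. By Lemma \ref{annulus}, there is $R\ge X^2$ with $R^{3l}\le X^{A-1}$ such that $\xi^*+n\om\notin\CB_K$ for $R\le|n|\le R^{3l}$. We call $\La_R$ the core and $\La_{R^{3l}}\setminus\La_R$ the annulus.

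For $n$ in the core, choose an $X$-parametrix at $\xi^*+n\om$. For $n$ in the annulus, choose a $K$-parametrix there. In both cases let $g_n$ be its shift by $n$. Let $G$ be the matrix with columns $g_n$, and let $E(\xi)$ be the matrix with columns $\delta_n-T(\xi)g_n$, where $|n|\le R^{3l}$. Note that $G$ does not depend on $\xi$.

All columns of $E(\xi^*)$ have norm at most $1/10$. For complex $\xi$ within $e^{-2K}$ of $\xi^*$, the columns of $E(\xi)$ satisfy the following.
\begin{itemize}
\item For $n$ in the core, the column is supported in $\La_{2R}$ and has norm at most $e^{2X}$.
\item For $n$ in the annulus, it is supported in $n+\La_{2K}$ and has norm at most $1/5$, by Lemma \ref{basic}(b).
\end{itemize}

\subsection{Reduction to the core}
Let $P$ be the coordinate projection onto the core, $P':=1-P$ and $J:=R^{2l}$. Define
\[
S:=\sum_{t=0}^{J-1}(P'E)^tP,\qquad M:=P-PES .
\]
These are well defined, since all the supports stay in $\La_{2R+2KJ}\subset\La_{R^{3l}}$. From $TG=1-E$ we obtain
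\begin{equation}\label{core}
TGS=(1-P'E)S-PES=M-(P'E)^JP .
\end{equation}
We regard $M=M(\xi)$ as a matrix on the core, of size $m\le(3R)^l$. It is a polynomial in $\xi$. For complex $\xi$ as above,
\[
\|S\|\le e^{3X},\qquad\|M\|\le e^{3X},\qquad\|(P'E)^JP\|\le5^{1-J}e^{2X}.
\]
At $\xi^*$ we have $\|PES\|\le1/9$. Consequently $|\det M(\xi)|\le e^{3Xm}$ and $|\det M(\xi^*)|\ge(8/9)^m$.

\subsection{Proof of Theorem \ref{LDT}}
By Cartan's estimate (A4), the bound $|\det M(\xi)|\ge e^{-X^4m}$ holds for all real $\xi$ within $2r$ of $\xi^*$, outside a set of measure $Cr^de^{-cX^3}$. For such $\xi$, Cramer's rule gives $\|M^{-1}\delta_0\|_1\le e^{2X^4m}$. Here $X^4m=o(J)$, because $R^l\ge X^6$. By \eqref{core}, the vector $g:=GSM^{-1}\delta_0$ satisfies
\[
\operatorname{supp}g\subset\La_{X^A},\qquad\|g\|_1\le e^J,\qquad\|\delta_0-T(\xi)g\|_1\le e^{-J}.
\]
Since $X\le J\le X^{A-1}$, this implies $F_{X^A}(\xi)<1$. Summing over the balls, we conclude that $\meas\CB_{X^A}\le C\rho^de^{-cX^3}\le e^{-X^2}$. \qed

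\section{The isoenergetic surface}\label{s6}

In this section we construct, for each $\la\in I$, a strictly convex piece of surface and a candidate eigenvector at each of its points. All scales are treated at the same time.

\subsection{Coordinates and levels}
Put $L:=N_0^4\le\rho^{2/A}$. Choose a unit vector $\theta$ with
\begin{equation}\label{theta}
|\lu\theta,n\om\ru|\ge\rho^{-1/10}\qquad(0<|n|\le L).
\end{equation}
By Lemma \ref{SDC} and \eqref{scales}, this excludes a set of directions of measure at most $CL^{l+\tau}\rho^{-1/10}\le C\rho^{-1/20}$. For all complex $\xi$ within $\rho^{1/2}$ of $\rho\theta$ or of $-\rho\theta$, we then have
\begin{equation}\label{nonres}
\bigl|2\lu\xi,n\om\ru+\|n\om\|^2\bigr|\ge\rho^{0.9}\qquad(0<|n|\le L).
\end{equation}
Take orthonormal coordinates in $\R^d$ whose last basis vector is $\theta$, and put $\Pi:=[0,1]^{d-1}$. To a point $z=(\phi,\la,s)$ of the box $\Pi\times I\times[-1,1]$ we assign the momentum
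\[
k=k(z):=\bigl(\phi,\sqrt{\la+s-\|\phi\|^2}\bigr),\qquad\text{so that}\qquad\|k\|^2-\la=s .
\]
Its derivatives of orders one to three are bounded, and $\|k-\rho\theta\|\le C$.

Put $L_0:=L$, and $L_j:=N_{j+1}$ for $j\ge1$. A site $n$ has \emph{level} $j$ if $L_j<|n|\le L_{j+1}$. In that case
\begin{equation}\label{level}
N_j^4\le|n|\le N_j^{A^2}.
\end{equation}
A site of level $j$ is \emph{bad} at $z$ if $k+n\om\in\CB_{N_j}(\om,\la)$. The sites of $\La_L$ are never called bad.

\subsection{Smooth parametrices}
For each $n$ we define smooth functions of $z$, namely a scalar $\chi_n$ and vectors $g_n$, $e_n$, such that
\begin{equation}\label{glue}
T(k)g_n=\chi_n\delta_n-e_n,\qquad0\le\chi_n\le1,\qquad\chi_n=1\ \text{ if $n\ne0$ is not bad}.
\end{equation}

For $n=0$ all three are zero. For $0<|n|\le L$, put $\chi_n:=1$, $g_n:=\delta_n/(\|k+n\om\|^2-\la)$ and $e_n:=-Vg_n$. By \eqref{nonres}, these vectors and their derivatives of order at most three have norm $O(\rho^{-0.9})$.

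Let $n$ have level $j$, and put $N:=N_j$. Take a smooth partition of unity $\{\zeta_\alpha\}$ on the box, with boundedly overlapping supports of diameter at most $e^{-3N}$, and with derivatives of order at most three bounded by $Ce^{9N}$. Keep only those $\alpha$ for which $n$ is not bad at some point of $\operatorname{supp}\zeta_\alpha$. At one such point choose an $N$-parametrix at $k+n\om$, and let $g^\alpha$ be its shift by $n$. Summing over the remaining $\alpha$, put
\[
\chi_n:=\sum\zeta_\alpha,\qquad g_n:=\sum\zeta_\alpha g^\alpha,\qquad e_n:=\sum\zeta_\alpha(\delta_n-T(k)g^\alpha).
\]
Then \eqref{glue} holds, and both vectors are supported in $n+\La_{2N}$. We have $\|g_n\|_1\le e^N$, and $\|e_n\|_1\le1/5$ by Lemma \ref{basic}(b). The derivatives of $e_n$ of order at most three have norm at most $e^{11N}$.

Let $G$ and $E$ now denote the matrices with columns $g_n$ and $e_n$, $n\in\Z^l$. Introduce the norms
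\[
\|u\|_{(p)}:=\sum_ne^{p\sqrt{|n|}}|u(n)|,\qquad p=0,1,2,3 .
\]
For $|n|>L$, by \eqref{level}, the weights are constant on $n+\La_{2N}$ up to a factor $1+O(L^{-1/4})$, and $e^{11N-\sqrt{|n|}}\le\rho^{-1}$. For $|n|\le L$ they are constant on $n+\La_Q$ up to a bounded factor. Estimating column by column, we get
\begin{equation}\label{weights}
\|Eu\|_{(p)}\le\tfrac14\|u\|_{(p)},\qquad\|Gu\|_{(p-1)}+\|(\partial E)u\|_{(p-1)}\le C\rho^{-0.9}\|u\|_{(p)}\quad(p\ge1),
\end{equation}
where $\partial$ is any derivative in $z$ of order one, two or three.

\subsection{The surface and the eigenvectors}

\begin{thm}\label{surface}
There are a $C^3$ function $s(\phi,\la)$ on $\Pi\times I$, of $C^3$ norm $O(\rho^{-0.9})$, and vectors $u=u_{\phi,\la}$, continuous in $(\phi,\la)$, such that
\begin{equation}\label{decay}
u(0)=1,\qquad|u(n)|\le C\rho^{-0.9}e^{-\sqrt{|n|}}\quad(n\ne0).
\end{equation}
Moreover, if $R\ge L$ and $\La_R$ contains no bad site at $z=(\phi,\la,s(\phi,\la))$, then
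\begin{equation}\label{residual}
\|T(k)u\|_1\le e^{-\sqrt R}.
\end{equation}
In particular, $T(k)u=0$ if no site is bad.
\end{thm}

\begin{proof}
On the whole box, put
\[
w:=\sum_{t\ge0}E^tV\delta_0,\qquad u:=\delta_0-Gw,\qquad f:=w(0).
\]
By \eqref{weights}, $\|w\|_{(3)}\le C$. This gives \eqref{decay}, since $g_n(0)=0$ for all $n$. We have $T\delta_0=s\delta_0+V\delta_0$ and $(1-E)w=V\delta_0$, so \eqref{glue} yields
\begin{equation}\label{Tu}
T(k)u=(s+f)\delta_0+b,\qquad b:=\sum_{n\text{ bad}}(1-\chi_n)w(n)\delta_n .
\end{equation}

The term $t=0$ does not contribute to $f$, and $\|EV\delta_0\|_{(3)}=O(\rho^{-0.9})$. A derivative of $E^tV\delta_0$ of order one, two or three is a sum of at most $t^3$ products, each with between one and three differentiated factors. By \eqref{weights}, each product has $\ell^1$ norm at most $C4^{-t}\rho^{-0.9}$. Hence $\|f\|_{C^3}=O(\rho^{-0.9})$. By the implicit function theorem, the equation $s+\operatorname{Re}f=0$ has a unique solution $s(\phi,\la)$, with the stated bound.

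At this value of $s$, take the inner product of \eqref{Tu} with $u$. Since $\lu Tu,u\ru$ is real and $u(0)=1$, we get $|s+f|=|\operatorname{Im}f|\le2\|b\|_1$. If $\La_R$ contains no bad site, then $\|b\|_1\le Ce^{-3\sqrt R}$, and \eqref{residual} follows.
\end{proof}

From now on $s=s(\phi,\la)$, and we write $k=k(\phi,\la)=(\phi,\psi(\phi,\la))$. Differentiating $\psi=(\la+s-\|\phi\|^2)^{1/2}$, we find that $\psi-\rho$ and the $\phi$-derivatives of $\psi$ of orders one to three are $O(1/\rho)$, and that
\begin{equation}\label{curv}
\nabla_\phi^2\psi=-\frac{1+o(1)}{\rho},\qquad\partial_\la\psi=\frac{1+o(1)}{2\rho}\qquad(\rho\to\infty).
\end{equation}
In the first formula, $1$ stands for the identity matrix.

\section{Double resonances}\label{s7}

In this section $\la\in I$ is fixed, and we show that most points of the surface have no bad sites. Put
\[
\CD_j:=\{\phi\in\Pi:\ k(\phi)\in\CB_{N_j}\text{ and }k(\phi)+n\om\in\CB_{N_j}\text{ for some $n$ of level }j\}.
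\]
Suppose that there are bad sites at $\phi$, and let $j$ be the least of their levels. Then \eqref{residual} holds with $R=L_j\ge N_j^4$, so $k(\phi)\in\CB_{N_j}$ by Lemma \ref{basic}(c). Thus $\phi\in\CD_j$, and it is enough to estimate the sets $\CD_j$.

\subsection{Higher levels}

\begin{lem}\label{levelj}
For $j\ge1$ we have $\meas\CD_j\le1/N_j$.
\end{lem}

\begin{proof}
Put $X:=N_j$, $\eta:=\eta(X)$ and $\CG:=\CG_X$. By Theorem \ref{LDT}, $\meas\CB_X\le\eta^d$, so the complement of $\CG$ lies within $C\eta$ of $\partial\CB_X$. By (A3), it fills at most a fraction $X^\kappa\eta^{0.1}$ of any ball of radius $\eta^{0.9}$. Hence every such ball meets $\CG$.

Divide $\Pi$ into cubes $q$ of side comparable to $\eta^{0.35}$. Let $\psi_q$ be the quadratic Taylor polynomial of $\psi$ at the centre of $q$, so that $|\psi-\psi_q|<\eta$ on $q$. Then $\CD_j$ is covered by the sets
\[
W_{q,n}:=\{\phi\in q:\ (\phi,\psi_q(\phi))\notin\CG,\ \ (\phi,\psi_q(\phi))+n\om\notin\CG\},
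\]
where $X^A<|n|\le X^{A^2}$ and $\|n\om\|\le3\rho\le X^4$. These sets are semi-algebraic of degree at most $X^\kappa$. Put $\delta:=\eta^{0.4}$. By (A3), the points within $\delta$ of their boundaries have total measure at most $X^{\kappa A^2}\eta^{0.05}$, which is negligible.

Let $\phi$ be any other point of some $W_{q,n}$, so that the closed ball of radius $\delta$ about $\phi$ lies in $W_{q,n}$. Let $\nu(\phi)$ be the upward unit normal to the graph of $\psi$ at $k(\phi)$. We claim that $\nu(\phi)\in\CN_X$. Consider the region under the cap, and the height above the tangent plane:
\begin{gather*}
\Gamma:=\{(\phi',t):\|\phi'-\phi\|\le\delta,\ t\le\psi_q(\phi')\},\\
h(\phi',t):=t-\psi(\phi)-\lu\nabla\psi(\phi),\phi'-\phi\ru .
\end{gather*}
The function $h$ is a positive multiple of $\lu\nu(\phi),\cdot\ru$ plus a constant. By \eqref{curv},
\begin{equation}\label{cap}
h\le\eta-\frac{\|\phi'-\phi\|^2}{4\rho}\qquad\text{on }\Gamma .
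\end{equation}
The ball of radius $\eta^{0.9}$ about $k(\phi)-3\eta^{0.9}\theta$ lies in $\Gamma$ and meets $\CG$, and $h\ge-5\eta^{0.9}$ on this ball. So the closed set $\Gamma\cap\CG$ has a highest point $p$ in the direction $\nu(\phi)$, and $h(p)\ge-5\eta^{0.9}$. By \eqref{cap},
\[
\|p-k(\phi)\|\le C\rho^{1/2}\eta^{0.45}<\delta .
\]
Thus $p$ is not on the lateral boundary of $\Gamma$. It is not on the top of $\Gamma$ either, because the top is disjoint from $\CG$. So $p$ is an interior point of $\Gamma$, and hence a $\nu(\phi)$-peak.

The same argument for $\Gamma+n\om$ gives a $\nu(\phi)$-peak $p'$ within $\delta$ of $k(\phi)+n\om$. Then $\|n\om-(p'-p)\|<2\delta<\eta^{1/3}$, and the claim follows from Lemma \ref{peaks}.

By \eqref{curv}, the map $\phi\mapsto\nu(\phi)$ has a $C\rho$-Lipschitz inverse. So the set of $\phi$ with $\nu(\phi)\in\CN_X$ has measure at most $C\rho^{d-1}X^{-3d}\le CX^{-d-2}$.
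\end{proof}

\subsection{Level zero}

Here Lemma \ref{peaks} is not available, but Lemma \ref{first} allows a direct computation.

\begin{lem}\label{levelzero}
We have $\meas\CD_0\le1/N_0$.
\end{lem}

\begin{proof}
Put $N:=N_0$ and $\ep:=\exp(-N^\sigma)$. Fix $n$ of level zero, and write $y:=n\om=(y',y_d)$ with $y'\in\R^{d-1}$. By Lemma \ref{SDC}, $\|y\|\ge N_2^{-\tau}$. Let $W$ be the set of $\phi$ such that both $k=k(\phi)$ and $k+y$ lie in $\CB_N$. The number of sites $n$ is bounded by a fixed power of $N$, so it suffices to show that $\meas W\le\ep^{1/3}$. We may assume that $W\ne\emptyset$, and then $\|y\|\le3\rho$. For $\phi\in W$, by Lemma \ref{first}, both $T_N(k)$ and $T_N(k+y)$ have an eigenvalue in $[-\ep,\ep]$.

\emph{Case 1: $\|y'\|\ge N^2$.} The diagonal entries of $T_N(k+y)$ are
\[
s+2\lu k,y+m\om\ru+\|y+m\om\|^2,\qquad m\in\La_N,
\]
and the other entries are constant. Since $\nabla\psi=O(1/\rho)$, their derivatives with respect to $\phi$ in the direction of $y'$ equal $2\|y'\|+O(N)\ge1$. By \eqref{mono}, $\meas W\le CN^l\ep$.

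\emph{Case 2: $\|y'\|<N^2$.} Since $k+y\in\CS$ for some $\phi$, either $|y_d+2\rho|\le1$ or $|y_d|\le1$. So for all $\phi$, each of the points $k$ and $k+y$ is within $2N^2$ of $\rho\theta$ or $-\rho\theta$.

For complex $\xi$ within $\rho^{1/2}$ of $\pm\rho\theta$, apply Gershgorin's theorem and \eqref{nonres} to $T_N(\xi)-(\|\xi\|^2-\la)$. This matrix has one simple eigenvalue $\beta(\xi)$ with $|\beta|\le v$, and all its other eigenvalues have modulus at least $\rho^{0.9}-v$. The function $\beta$ is holomorphic. By the Cauchy estimates, its first and second derivatives are $o(1)$ within $3N^2$ of $\pm\rho\theta$. For $\xi\in\CS$ in this region, the only eigenvalue of $T_N(\xi)$ that can lie in $[-\ep,\ep]$ is $\|\xi\|^2-\la+\beta(\xi)$. Subtracting its values at $k+y$ and $k$, we see that $|h|\le2\ep$ on $W$, where
\[
h(\phi):=2\lu\phi,y'\ru+2\psi(\phi)y_d+\|y\|^2+\beta(k+y)-\beta(k).
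\]

If $|y_d+2\rho|\le1$, then $\partial_{\phi_1}^2h=4+o(1)$ by \eqref{curv}, so $\meas W\le C\ep^{1/2}$.

If $|y_d|\le1$, then $\beta(k+y)-\beta(k)$ and its gradient in $\phi$ are $o(\|y\|)$. Hence
\[
h=2\rho y_d+O(N^2\|y\|),\qquad\nabla h=2y'+o(\|y\|).
\]
When $|y_d|\ge\|y'\|$, the first formula gives $|h|\ge\|y\|>2\ep$, so $W$ is empty. Otherwise, the derivative of $h$ in the direction of $y'$ is at least $\|y\|$, so $\meas W\le CN_2^\tau\ep$.
\end{proof}

Since $\sum_j1/N_j\le1/2$, we have proved the following.

\begin{cor}\label{half}
For every $\la\in I$, the set of $\phi\in\Pi$ at which no site is bad has measure at least $1/2$.
\end{cor}

\section{End of the proof of the main theorem}\label{s8}

By \eqref{curv}, the map $(\phi,\la)\mapsto k(\phi,\la)$ is injective on $\Pi\times I$, and its Jacobian is comparable to $1/\rho$. Let $\CK\subset\R^d$ be the image of the Borel set of points at which no site is bad. For $k\in\CK$, denote the corresponding energy and vector by $\la(k)$ and $u_k$. By Corollary \ref{half}, for each Borel set $J\subset\R$,
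\begin{equation}\label{push}
c\rho^{-1}\meas(J\cap I)\le\meas\{k\in\CK:\la(k)\in J\}\le C\rho^{-1}\meas(J\cap I).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The Fourier transform turns $H$ into the operator
\[
(\hat H\Psi)(\xi)=\|\xi\|^2\Psi(\xi)+\sum_mV_m\Psi(\xi-m\om).
\]
For $\Psi\in L^2(\CK)$, put $\Psi_n(k):=u_k(n)\Psi(k)$, extend these functions by zero to $\R^d$, and define
\[
(\CU\Psi)(\xi):=\sum_{n\in\Z^l}\Psi_n(\xi-n\om).
\]
By \eqref{decay}, $\CU\Psi$ belongs to the domain of $\hat H$, and
\begin{equation}\label{near}
\|\CU\Psi-\Psi\|_{L^2}\le\sum_{n\ne0}\sup_{k\in\CK}|u_k(n)|\,\|\Psi\|_{L^2}\le\tfrac12\|\Psi\|_{L^2}.
\end{equation}
Let $\hat\la$ be the operator of multiplication by $\la(k)$ in $L^2(\CK)$. The equation $T(k)u_k=0$ of Theorem \ref{surface} says that $\hat H\CU=\CU\hat\la$. Hence $\CU$ intertwines the resolvents of these two self-adjoint operators, and therefore their spectral projections.

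So the spectral measure of $\hat H$ for the vector $\CU\mathbf 1_\CK$ is $J\mapsto\|\CU\mathbf 1_{\{\la(k)\in J\}}\|_{L^2}^2$. By \eqref{near} and \eqref{push}, it is equivalent to Lebesgue measure on $I$. Thus $I=[\rho^2-1,\rho^2+1]$ is contained in the absolutely continuous spectrum of $H$. This holds for all large $\rho$, and the theorem follows.
\end{proof}

\begin{rem}
As in \cite{KPS}, the generalized eigenfunctions are close to plane waves. For $k\in\CK$, the function $U_k(x):=\sum_nu_k(n)e^{i\lu k+n\om,x\ru}$ solves $HU_k=\la(k)U_k$, and $|U_k(x)-e^{i\lu k,x\ru}|\le C\rho^{-0.9}$ by \eqref{decay}. The construction works near every direction $\theta$ satisfying \eqref{theta}. We do not derive the perturbation series and the higher derivative estimates of \cite{KPS}, which Theorem \ref{main} does not require.
\end{rem}

\section{Appendix: the quoted results}

A set in $\R^m$ is \emph{semi-algebraic of degree at most $B$}, where $B\ge2$, if it is a Boolean combination of sign conditions on at most $B$ real polynomials, each of degree at most $B$. No bound on the coefficients is assumed. A union of $t$ such sets has degree at most $tB$. The degree of a map is that of its graph. In (A1)--(A3) the exponent $\kappa$ depends only on the number of variables and on the formula in question; in our applications these depend only on $d$ and $l$.

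\subsection*{(A1) Quantifier elimination and dimension}
A set defined by a fixed first-order formula over $\R$ in terms of sets of degree at most $B$ is semi-algebraic of degree at most $B^\kappa$; see \cite[Chapter 14]{BPR}. This applies, for example, to projections, closures, boundaries and neighbourhoods.

We also use the following standard facts \cite{BCR}. The boundary of a semi-algebraic set in $\R^m$ has dimension less than $m$, and hence measure zero. Semi-algebraic maps do not increase dimension. A semi-algebraic set whose fibres over $\R^p$ have dimension at most $q$ has dimension at most $p+q$. A countable semi-algebraic set is finite. A semi-algebraic map defined on $W\subset\R^m$ is $C^1$ on an open set $W'\subset W$ with $\meas(W\setminus W')=0$.

\subsection*{(A2) Connected components}
A set of degree at most $B$ has at most $B^\kappa$ connected components; see \cite[Chapter 7]{BPR}. Consequently, if $W\subset\R^m$ and the map $\Phi:W\to\R^m$ has degree at most $B$ and is $C^1$ on an open set $W'\subset W$, then
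\[
\int_{W'}|\det\nabla\Phi|\le B^\kappa\meas\Phi(W).
\]
This follows from the area formula, because a point with non-zero Jacobian is isolated in its fibre.

\subsection*{(A3) Volume of tubes}
Let $Z\subset\R^m$ have degree at most $B$ and dimension less than $m$, and let $0<\delta\le r$. Then the points within $\delta$ of $Z$ in any ball of radius $r$ form a set of measure at most $B^\kappa\delta r^{m-1}$. This is Wongkew's theorem \cite{W}, applied to the zero set of the product of the non-zero polynomials defining $Z$.

\subsection*{(A4) Cartan's estimate}
Let $f$ be holomorphic in the ball of radius $10r$ in $\C^d$ about a point $\xi^*\in\R^d$. Suppose that $|f|\le e^{b}$ there and that $|f(\xi^*)|\ge e^{-b}$, where $b>0$. Then, for $t\ge1$,
\[
\meas\{\xi\in\R^d:\|\xi-\xi^*\|\le r,\ |f(\xi)|<e^{-tb}\}\le Cr^de^{-ct},
\]
with $C$ and $c$ depending only on $d$. For $d=1$ this is the classical lower bound for the modulus of a holomorphic function \cite[Chapter I, Theorem 11]{L}. The general case follows by applying it on the lines through $\xi^*$ and integrating in polar coordinates.

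\end{document}
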